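\documentclass[a4paper,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}
\title{Guessing cards with exponential clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60E15, 62G30}

\begin{abstract}
A shuffled deck contains $m$ cards of each of $n$ types. A player guesses the cards one after another and sees each card after guessing it. Ottolini \& Steinerberger proved that the best possible expected number of correct guesses is
$$ S_{n,m}=m+\frac{\pi}{\sqrt2}\sqrt{m\ln n}+o(\sqrt{m\ln n})$$
when $m,n\to\infty$ with $(\ln n)^{3+\varepsilon}=O(m)$. We give a short proof, which bounds the error by $2\pi\sqrt m+6(1+\ln m)\ln n$ for every deck. We write $S_{n,m}$ exactly as a sum of expected maxima of independent exponential order statistics. Each of these order statistics dominates a Gaussian because a convex function lies above its tangent line, and this replaces the moderate deviation estimates of earlier proofs.
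\end{abstract}

\maketitle

\section{Introduction}
\subsection{The game}
A classical test of extrasensory perception asks the subject to name the cards of a shuffled deck before they are turned over. Suppose that there are $n$ types with $m$ cards each (the Zener deck has $n=m=5$) and that every card is shown and put aside once it has been guessed. Repeating a single guess throughout scores exactly $m$. A player with a good memory can do better by always naming a type with the most cards left, and this strategy is optimal \cite{DG81}. How much is such a memory worth?

\subsection{Results}
Let $S_{n,m}$ be the expected score of the optimal strategy. We write $H_m=1+1/2+\dots+1/m$ and $M_n=\E[\max_{i\le n}G_i]$, where $G_1,\dots,G_n$ are independent standard Gaussians. When there are few types, the gain is of order $\sqrt m$.

\begin{thm}[Diaconis \& Graham \cite{DG81}]
If $n$ is fixed and $m\to\infty$, then
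$$S_{n,m}=m+\frac{\pi}{2}M_n\sqrt m+o_n(\sqrt m).$$
\end{thm}

If instead $m$ is fixed, then $S_{n,m}\sim H_m\ln n$ by work of Diaconis, Graham, He \& Spiro \cite{DGHS}, and He \& Ottolini \cite{HO} found the constant term. The subject of this note is the following theorem, in which both parameters grow.

\begin{thm}[Ottolini \& Steinerberger \cite{OS}]
Fix $c,\varepsilon>0$. As $m,n\to\infty$ subject to $(\ln n)^{3+\varepsilon}\le cm$,
\begin{equation}\label{eq:OS}
S_{n,m}=m+\frac{\pi}{\sqrt2}\sqrt{m\ln n}+o_{c,\varepsilon}(\sqrt{m\ln n}).
\end{equation}
\end{thm}

The original proof replaces the card counts by independent binomials, controls the resulting error by renewal theory and then applies a moderate deviation theorem of Feller. Dey \& Manthripragada \cite[\S2]{DM} recently found a shorter route, which gives the leading order of $S_{n,m}-m$ whenever $m,n\to\infty$ and shows that \eqref{eq:OS} holds precisely when $m/(\ln n\,(\ln\ln n)^2)\to\infty$. They write $S_{n,m}$ exactly as an integral over $p$ involving the maximum of $n$ independent $\mathrm{Bin}(m,p)$ variables. They treat small $p$ separately. In the bulk they use Bernstein's bound in one direction, and in the other a moderate deviation estimate obtained from Stirling's formula, an expansion of the relative entropy and a sum over a window of values.

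Our proof needs no approximation of the binomial distribution, no truncation and no division into ranges. It gives one inequality that is valid for all decks.

\begin{thm}[Main Result]
For all $n\ge2$ and $m\ge1$,
\begin{equation}\label{eq:main}
\left|S_{n,m}-m-\frac{\pi}{\sqrt2}\sqrt{m\ln n}\right|\le 2\pi\sqrt m+6H_m\ln n.
\end{equation}
In particular, \eqref{eq:OS} holds whenever $m,n\to\infty$ with $(\ln m)^2\ln n=o(m)$, and hence whenever $m,n\to\infty$ with $(\ln n)^{3+\varepsilon}\le cm$.
\end{thm}

The condition $(\ln m)^2\ln n=o(m)$ is another way of writing the optimal range found in \cite{DM}. Our contribution is the proof and the explicit bound.

The idea is to let the cards leave the deck at independent exponential times, and to fix a number of cards rather than a time. The moment at which a given type drops below $j$ cards is close to $\mu_j$, with fluctuations of size about $\sigma_j$, where
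\begin{equation}\label{eq:musigma}
\mu_j=\ln\frac mj\qquad\text{and}\qquad \sigma_j=\sqrt{\frac1j-\frac1m}.
\end{equation}
The expected score turns out to be the sum, over $j$, of the expected moment at which the last of the $n$ types does so. Were these moments Gaussian, we would get
$$S_{n,m}\approx\sum_{j=1}^m(\mu_j+\sigma_jM_n)\approx m+\frac\pi2\sqrt m\,\sqrt{2\ln n}.$$
They are in fact skewed to the right, in a sense strong enough to make the sum in the middle a true lower bound. The lower bound is the delicate half of the theorem: the upper bound only takes a moment generating function.

\section{Proof}
\subsection{Outline}
Section \ref{sec:reduction} proves the exact formula for $S_{n,m}$. Section \ref{sec:independent} bounds each of its terms from below and from above; the key step is Lemma \ref{lem:lower}. Section \ref{sec:mainterm} estimates $\sum_j\sigma_j$ and $M_n$, and Section \ref{sec:proof} adds everything up. Throughout, $n\ge2$ and $m\ge1$ are arbitrary.

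\subsection{Reduction to independence}\label{sec:reduction}
Let $X_i(t)$ count the cards of type $i$ among the last $t$ cards of the deck. When $t$ cards remain, the next one has type $i$ with conditional probability $X_i(t)/t$. The guesses have no effect on what the player sees, so it is optimal to maximize this probability at each step. Thus, as in \cite{DG81,OS},
\begin{equation}\label{eq:greedy}
S_{n,m}=\sum_{t=1}^{mn}\frac{\E[\max_iX_i(t)]}{t}.
\end{equation}

We use R\'enyi's representation \cite{R}, a consequence of the lack of memory of the exponential distribution. If $N$ objects have independent exponential lifetimes of mean $1$, then they expire in uniformly random order. Moreover, the length $D_t$ of the period during which exactly $t$ of them are alive is exponential with mean $1/t$, and $D_1,\dots,D_N$ are independent of each other and of the order.

Give the $mn$ cards such lifetimes and turn each card over when it expires. This produces a uniformly shuffled deck. Denote the lifetimes of the cards of type $i$ by
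$$T_{i,1}>T_{i,2}>\dots>T_{i,m}.$$
For each $j$, the variables $T_{1,j},\dots,T_{n,j}$ are independent and identically distributed, since they depend on disjoint sets of cards.

\begin{lemma}\label{lem:identity}
We have
$$S_{n,m}=\sum_{j=1}^m\E[\max_iT_{i,j}].$$
\end{lemma}

\begin{proof}
Let $W(x)$ be the largest number of cards of a single type that are alive at time $x$. Then $W(x)\ge j$ if and only if $x<\max_iT_{i,j}$. Cutting the area under the graph of $W$ first horizontally and then vertically, we find
$$\sum_{j=1}^m\max_iT_{i,j}=\int_0^\infty W(x)\,dx=\sum_{t=1}^{mn}D_t\max_iX_i(t).$$
The $X_i(t)$ depend only on the order of the cards, while $D_t$ is independent of that order and has mean $1/t$. The expectation of the right-hand side is therefore \eqref{eq:greedy}.
\end{proof}

After the substitution $p=e^{-x}$, the identity $S_{n,m}=\int_0^\infty\E[W(x)]\,dx$ is the integral formula of \cite[Lemma 2.1]{DM}. Horizontal cuts are used in \cite{DM,HO} in discrete time, where the types are dependent. Passing to continuous time to gain independence is a standard device for urn problems, see Holst \cite{H}.

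\subsection{The independent case}\label{sec:independent}
Fix $1\le j\le m$. We begin with the lower bound, comparing $T_{i,j}$ with the Gaussian whose log-density has the same mode and the same curvature there. Monotone density ratios are a classical tool: similar comparisons at the mode are made by Pinelis \cite{P} for chi distributions and by Henzi \& D\"umbgen \cite{HD} for beta distributions.

\begin{lemma}\label{lem:lower}
With $\mu_j$ and $\sigma_j$ as in \eqref{eq:musigma}, we have $\Prob(T_{1,j}\le x)\le\Prob(\mu_j+\sigma_jG_1\le x)$ for all real $x$. Consequently,
$$\E[\max_iT_{i,j}]\ge\mu_j+\sigma_jM_n.$$
\end{lemma}

\begin{proof}
Since $\mu_m=\sigma_m=0$, the case $j=m$ is trivial, so let $j<m$. As the $j$-th largest of $m$ exponentials, $T_{1,j}$ has density
$$f(x)=j\binom mj e^{-jx}(1-e^{-x})^{m-j},\qquad x>0.$$
Its logarithmic derivative
$$(\ln f)'(x)=\frac{m-j}{e^x-1}-j$$
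is convex on $(0,\infty)$, because $1/(e^x-1)=\sum_{k\ge1}e^{-kx}$. It vanishes at $x=\mu_j$, where its slope is $-mj/(m-j)=-1/\sigma_j^2$. A convex function lies above its tangent line, so
$$(\ln f)'(x)\ge-\frac{x-\mu_j}{\sigma_j^2}=(\ln g)'(x),\qquad x>0,$$
where $g$ is the density of $\mu_j+\sigma_jG_1$. Hence $f/g$ is nondecreasing on $(0,\infty)$, and indeed on $\mathbb R$ since $f=0$ on $(-\infty,0]$.

It follows that, for each $x$, either $f\le g$ on $(-\infty,x]$ or $f\ge g$ on $[x,\infty)$. Both densities have integral $1$, so in either case $\int_{-\infty}^xf\le\int_{-\infty}^xg$. This is the first claim. Taking $n$-th powers shows that $\max_iT_{i,j}$ stochastically dominates $\mu_j+\sigma_j\max_iG_i$, which gives the second.
\end{proof}

For the upper bound, apply R\'enyi's representation to the $m$ cards of a single type. It shows that $T_{1,j}$ is a sum of independent exponentials with means $1/j,\dots,1/m$. Its mean $a_j$ and its variance $v_j$ thus satisfy, by comparison with integrals over $[j,m]$,
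\begin{equation}\label{eq:moments}
a_j=\sum_{k=j}^m\frac1k\le\mu_j+\frac1j\qquad\text{and}\qquad v_j=\sum_{k=j}^m\frac1{k^2}\le\sigma_j^2+\frac1{j^2}.
\end{equation}
The next lemma is an instance of the usual maximal inequality for sub-gamma variables \cite[Chapter 2]{BLM}. The same method is applied to binomials in \cite{DM,OS}.

\begin{lemma}\label{lem:upper}
We have
$$\E[\max_iT_{i,j}]\le a_j+\sigma_j\sqrt{2\ln n}+\frac{3\ln n}{j}.$$
\end{lemma}

\begin{proof}
Let $0<\theta<j$. By Jensen's inequality,
$$\exp\big(\theta\,\E[\max_iT_{i,j}]\big)\le\sum_{i=1}^n\E[e^{\theta T_{i,j}}]=n\prod_{k=j}^m\frac1{1-\theta/k}.$$
Take logarithms, use $-\ln(1-u)\le u+\frac{u^2}{2(1-u)}$ with $u=\theta/k\le\theta/j$, and divide by $\theta$:
$$\E[\max_iT_{i,j}]\le a_j+\frac{\ln n}{\theta}+\frac{v_j}{2(1/\theta-1/j)}.$$
For $1/\theta=1/j+\sqrt{v_j/(2\ln n)}$, the right-hand side equals $a_j+\sqrt{2v_j\ln n}+(\ln n)/j$. Finally, $\sqrt{v_j}\le\sigma_j+1/j$ by \eqref{eq:moments}, and $\sqrt{2\ln n}\le2\ln n$ because $n\ge2$.
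\end{proof}

\subsection{The main term}\label{sec:mainterm}
Two elementary estimates remain. The second is a form of the classical fact $M_n\sim\sqrt{2\ln n}$.

\begin{lemma}\label{lem:mainterm}
Let $\Sigma=\sigma_1+\dots+\sigma_m$. Then
$$\frac\pi2\sqrt m-2\le\Sigma\le\frac\pi2\sqrt m\qquad\text{and}\qquad M_n\ge\sqrt{2\ln n}-4.$$
\end{lemma}

\begin{proof}
The function $h(x)=\sqrt{1/x-1/m}$ decreases on $(0,m]$, so $\int_1^mh\le\Sigma\le\int_0^mh$. The substitution $x=m\sin^2u$ gives $\int_0^mh=\frac\pi2\sqrt m$, and $\int_0^1h\le\int_0^1x^{-1/2}dx=2$.

For the second estimate put $b=\sqrt{2\ln n}-2$. As $M_n\ge0$, we may assume $b>0$. Bounding the Gaussian density from below on $[b,b+1]$ gives
$$n\,\Prob(G_1>b)\ge\frac{e^{(b+2)^2/2}\,e^{-(b+1)^2/2}}{\sqrt{2\pi}}=\frac{e^{b+3/2}}{\sqrt{2\pi}}\ge b,$$
so $\Prob(\max_iG_i\le b)\le e^{-b}$. Since $\max_iG_i\ge-|G_1|$ always holds, we conclude that $M_n\ge b(1-e^{-b})-\E|G_1|\ge b-2$.
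\end{proof}

\subsection{Proof of the Main Result}\label{sec:proof}
\begin{proof}
Each fraction $1/k$ occurs $k$ times in $a_1+\dots+a_m$, so $\sum_ja_j=m$. By \eqref{eq:moments}, $\sum_j\mu_j\ge m-H_m$. Summing Lemmas \ref{lem:lower} and \ref{lem:upper} over $j$ and using Lemma \ref{lem:identity}, we get
\begin{equation}\label{eq:sandwich}
\Sigma\, M_n-H_m\le S_{n,m}-m\le\Sigma\sqrt{2\ln n}+3H_m\ln n.
\end{equation}
By Lemma \ref{lem:mainterm}, the right-hand side is at most $\frac{\pi}{\sqrt2}\sqrt{m\ln n}+3H_m\ln n$, and the left-hand side is at least
$$\Sigma\sqrt{2\ln n}-4\Sigma-H_m\ge\frac{\pi}{\sqrt2}\sqrt{m\ln n}-2\sqrt{2\ln n}-2\pi\sqrt m-H_m.$$
Since $2\ln n\ge1$, we have $2\sqrt{2\ln n}+H_m\le6H_m\ln n$. This proves \eqref{eq:main}.

After division by $\sqrt{m\ln n}$, the bound in \eqref{eq:main} is at most
$$\frac{2\pi}{\sqrt{\ln n}}+6(1+\ln m)\sqrt{\frac{\ln n}{m}},$$
which tends to $0$ if $m,n\to\infty$ with $(\ln m)^2\ln n=o(m)$. In particular, if $n\ge3$ and $(\ln n)^{3+\varepsilon}\le cm$, then $\ln n\le(cm)^{1/3}$ and the second term is at most $6c^{1/6}(1+\ln m)m^{-1/3}$. This proves \eqref{eq:OS}, uniformly in the stated range.
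\end{proof}

\begin{remark*}
The same argument yields the theorem of Diaconis \& Graham. For fixed $j$, Lemma \ref{lem:lower} and the quantile coupling let us write $T_{i,j}=\mu_j+\sigma_jG_i+R_i$ with $R_i\ge0$ and $\E[R_i]=a_j-\mu_j\le1/j$. Bounding $\max_iR_i$ by $\sum_iR_i$ gives $\E[\max_iT_{i,j}]\le a_j+\sigma_jM_n+(n-1)/j$. Summing over $j$ and recalling the lower bound in \eqref{eq:sandwich}, we obtain $S_{n,m}=m+\frac\pi2M_n\sqrt m+O_n(\ln m)$ as $m\to\infty$.
\end{remark*}

\end{document}
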